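\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem*{openprob*}{Open Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\reach}{\rightsquigarrow}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\out}{out}

\title{The approximability of the removal profit\\ of temporally connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The removal profit of a temporally connected graph is the largest number of labels that can be deleted while the graph stays temporally connected. Akrida, G\k{a}sieniec, Mertzios and Spirakis proved that computing it is APX-hard, and asked for a constant factor approximation. We show that, for every $\eps>0$, it is NP-hard to approximate within $c^{1-\eps}$, where $c$ is the total number of labels. This holds even if every edge has one label and all labels are distinct, and the exponent is optimal. We then measure the ratio by the number $n$ of vertices. If no two adjacent edges share a label, we give an $O(n\log n)$-approximation, whose exponent is again optimal. Without that condition the problem is strictly harder. For graphs of lifetime $\tau$ we give an $O(n\sqrt{\tau}\log n)$-approximation, and we show that it is optimal up to a factor $n^{\eps}$ for $\tau=5$ and for $\tau\le n^{\gamma}$, for every $0<\gamma\le 2/15$. For unrestricted graphs, the best exponent of $n$ lies between $16/15$ and $6/5$, unless $P=NP$.
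\end{abstract}

\section{Introduction and motivation}

In a temporal network, each link can be used only at prescribed moments. Suppose that we are handed a schedule under which every node can pass a message to every other node, and that each scheduled use of a link has a price. We would like to cancel as many uses as possible. It is easy to test whether one of them can be cancelled. However, cancellations interact: two uses may each be dispensable only because the other is there.

The main theorem of~\cite{agms} says that the best possible saving has no polynomial-time approximation scheme, unless $P=NP$. This leaves room for an algorithm that always achieves, say, half of the best saving. We show that no such algorithm exists, and we study which ratios can be achieved. The answer turns out to depend on whether a node may have several links available at the same moment.

\subsection{The model and definitions}

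We use the model of~\cite{agms}. Temporal graphs are undirected, logarithms have base $2$, and $[k]=\{1,\dots,k\}$.

\begin{definition}[Temporal graph]
A \emph{temporal graph} $G(L)$ consists of a graph $G=(V,E)$ and a finite set $L_e$ of positive integers for each $e\in E$. A \emph{label} is a pair $(e,i)$ with $i\in L_e$, and $i$ is its \emph{time}. We write $n=|V|$. The \emph{cost} $c(L)$ is the number of labels.
\end{definition}

\begin{definition}[Journey, property TC]
A \emph{journey} is a walk whose edges are crossed by labels of strictly increasing times. $G(L)$ is \emph{temporally connected}, or satisfies TC, if every vertex has a journey to every other vertex.
\end{definition}

\begin{definition}[Removal profit]
Let $G(L)$ satisfy TC. A set of labels is \emph{removable} if TC still holds after its deletion. The \emph{removal profit} $r(G,L)$ is the largest size of a removable set. A single label is \emph{redundant} if it is removable, and \emph{necessary} otherwise.
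\end{definition}

\begin{definition}[Lifetime, proper and SLSE labellings]
Only the order of the times matters, so we may take the times in use to be $1,\dots,\tau$. We call $\tau$ the \emph{lifetime}. Let $\Delta$ be the largest number of labels that have the same time and a common endpoint. The labelling is \emph{proper} if $\Delta=1$. It is \emph{single-label-single-edge} (SLSE) if every edge has one label and all times are distinct.
\end{definition}

A \emph{$\rho$-approximation} is a polynomial-time algorithm that returns a removable set of size at least $r(G,L)/\rho$. Our hardness results apply already to estimating the number $r(G,L)$.

\subsection{Previous work and our contribution}

Akrida, G\k{a}sieniec, Mertzios and Spirakis~\cite{agms} proved that computing $r(G,L)$ is APX-hard. Their instances have lifetime $7$ and up to two labels per edge. They left open whether there is a constant factor approximation. Axiotis and Fotakis~\cite{af} studied the complementary objective of minimising what is kept. They proved APX-hardness for the unweighted problem and stronger bounds for a weighted version. Recently, Casteigts, D\"oring, Molter and Zehavi~\cite{cdmz} proved that the exact problem is NP-hard for proper labellings with one label per edge. To our knowledge, APX-hardness is still the strongest inapproximability result known for the removal profit, and no nontrivial approximation algorithm for it has been given.

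The table lists our results. The lower bounds hold for every $\eps>0$. All algorithms and reductions are deterministic.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|ll|l}
Labellings & \multicolumn{2}{l|}{NP-hard ratio} & Achievable ratio\\ \hline
all, or SLSE & $c(L)^{1-\eps}$ & (Thm.~\ref{thm:slse}) & $c(L)$\\
proper, or SLSE & $n^{1-\eps}$ & (Thm.~\ref{thm:slse}) & $O(n\log n)$\\
$\tau=5$ & $n^{1-\eps}$ & (Thm.~\ref{thm:five}) & $O(n\log n)$\\
$\tau\le n^{\gamma}$, $0<\gamma\le \frac{2}{15}$ & $n^{1+\gamma/2-\eps}$ & (Thm.~\ref{thm:super}) & $O(n^{1+\gamma/2}\log n)$\\
all & $n^{16/15-\eps}$ & (Thm.~\ref{thm:super}) & $O(n^{6/5}\log n)$
\end{tabular}
\end{center}

The ratio $c(L)$ is obtained by deleting any one redundant label. The other upper bounds come from a single algorithm (Theorem~\ref{thm:alg} in Section~\ref{sec:alg}). The exponents match in every row except the last. For the lower bounds, we first show that it is enough to treat a prescribed set of vertex pairs (Section~\ref{sec:demands}). We then reduce from the independent set problem (Sections~\ref{sec:hard} and~\ref{sec:super}).

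\subsubsection{Further related work}

\noindent\textbf{Sparse temporally connected subgraphs.} Kempe, Kleinberg and Kumar~\cite{kkk} asked how many labels must be kept in the worst case. The answer is $\Theta(n^2)$~\cite{af}. For SLSE cliques, $O(n\log n)$ labels suffice~\cite{cps}, and Baligacs~\cite{bal} has improved this to $O(n)$.

\noindent\textbf{Connectivity gadgets and gossip.} Gadgets that connect all pairs except a few chosen ones appear in~\cite{agms,af,cdmz}. Those of Section~\ref{sec:demands} are in the same spirit, but apply to any input and add almost no redundant labels. The doubling argument in Section~\ref{sec:alg} is inspired by gossiping without duplicate transmissions~\cite{west}.

\noindent\textbf{Extremal constructions.} Section~\ref{sec:super} combines several known ideas: unique paths from vectors in convex position~\cite{hesse,ce}, induced matchings from points on a sphere~\cite{behrend,rs,ams}, separation of points by polynomials~\cite{ks}, and the expander of Kalev and Ta-Shma~\cite{kt}. We prove the versions that we need.

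\section{An approximation algorithm for the removal profit}\label{sec:alg}

Let $G(L)$ satisfy TC. Let $X$ be its set of redundant labels, and let $N=|X|$. Every removable set lies in $X$, so $r(G,L)\le N$. We assume $N\ge1$.

We work in the usual \emph{time expansion} of $G(L)$. This is a digraph on the \emph{states} $(v,i)$, where $v\in V$ and $0\le i\le\tau$. It has the \emph{waiting arcs} $(v,i-1)\to(v,i)$. Each label $(\{a,b\},i)$ contributes the two arcs $(a,i-1)\to(b,i)$ and $(b,i-1)\to(a,i)$. We write $x\reach y$ if there is a path, possibly empty, from $x$ to $y$. Journeys from $s$ to $t$ correspond to paths from $(s,0)$ to $(t,\tau)$.

The algorithm rests on a dichotomy. Either many labels can be removed one after another along a single route, or journeys contain few redundant labels and a sparse random sample of them is nearly removable.

\subsection{Chains of bypasses}

\begin{definition}[Bypass, chain]
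A \emph{bypass} is a triple $(x,e,y)$, where $e=(\{a,b\},i)\in X$, the state $x$ has time less than $i$, the state $y$ has time at least $i$, and the following hold without using $e$:
\[
x\reach(a,i),\quad x\reach(b,i),\quad (a,i-1)\reach y,\quad (b,i-1)\reach y,\quad x\reach y .
\]
A \emph{chain} is a sequence of bypasses $(x_j,e_j,y_j)$ with $y_j\reach x_{j+1}$ for consecutive indices.
\end{definition}

\begin{lemma}\label{lem:chain}
The set $S$ of the labels $e_j$ of a chain is removable.
\end{lemma}
\begin{proof}
The only label of $S$ that lies between $x_j$ and $y_j$ in time is $e_j$, and none lies between $y_j$ and $x_{j+1}$. So all paths in the definition of the chain avoid $S$. Hence, for $j<j'$, the tail of either arc of $e_j$ reaches the head of either arc of $e_{j'}$ without using $S$.

Suppose that every path from $(s,0)$ to $(t,\tau)$ uses $S$. Let $j$ and $j'$ be the least and the greatest index of a label of $S$ that occurs on such a path. Since $e_j$ is redundant, $j<j'$. Take the part before $e_j$ of a path through $e_j$, and the part after $e_{j'}$ of a path through $e_{j'}$. Both avoid $S$, and they can be joined without using $S$. This is a contradiction.
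\end{proof}

For a state $z$, let $h(z)$ be the maximum of $h(x)+1$ over all bypasses $(x,e,y)$ with $y\reach z$, or $0$ if there is none. This recursion can be evaluated in order of time, in polynomial time. It yields a chain of length $k=\max_z h(z)$. The function $h$ never decreases along an arc, and $h(y)>h(x)$ for every bypass $(x,e,y)$.

We now refine $h$. Define the nonempty sets
\begin{align*}
A(z)&=\{u\in V: (u,i)\reach z \text{ and } h(u,i)=h(z) \text{ for some } i\},\\
B(z)&=\{u\in V: z\reach (u,i) \text{ and } h(u,i)=h(z) \text{ for some } i\}.
\end{align*}
Put $\Lambda=2\lfloor\log n\rfloor+1$, $M=\Lambda(k+1)$, and
\[
\Phi(z)=\Lambda h(z)+\lfloor\log|A(z)|\rfloor+\big(\lfloor\log n\rfloor-\lfloor\log|B(z)|\rfloor\big).
\]
The last two terms sum to a number in $[0,\Lambda-1]$, so $0\le\Phi<M$. Along an arc on which $h$ is constant, $A$ can only grow and $B$ can only shrink. Thus $\Phi$ never decreases along an arc. Call an arc \emph{level} if $\Phi$ is constant on it, and \emph{rising} otherwise. On a level arc all three terms of $\Phi$ are constant.

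\begin{lemma}\label{lem:level}
At most $2nM$ labels of $X$ have a level arc. Moreover, $N\le\Delta nM$.
\end{lemma}
\begin{proof}
Let $z=(a,i-1)\to z'=(b,i)$ be a level arc of $e\in X$. We claim that it is the only level arc entering $z'$, or the only level arc leaving $z$.

Suppose that $w\to z'$ and $z\to w'$ are other level arcs. Neither belongs to $e$. The sets $A(w)$ and $A(z)$ lie in $A(z')$, and each has more than half of its size. So they share a vertex $u$. Let $x$ be the earlier of the two states of $u$ that witness this. Then $x\reach w$, $x\reach z$ and $h(x)=h(z)$. In the same way, $B(w')$ and $B(z')$ intersect, which gives a state $y$ with $w'\reach y$, $z'\reach y$ and $h(y)=h(z)$. The paths
\begin{gather*}
x\reach z\to(a,i),\qquad x\reach w\to z',\qquad z\to w'\reach y,\\
(b,i-1)\to z'\reach y,\qquad x\reach z\to w'\reach y
\end{gather*}
avoid $e$. So $(x,e,y)$ is a bypass with $h(x)=h(y)$, which is impossible. This proves the claim.

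If $z\to z'$ is the only level arc entering $z'$, charge $e$ to the waiting arc entering $z'$. Otherwise, charge it to the waiting arc leaving $z$. The charged arc is rising, and each arc is charged at most twice. There are at most $nM$ rising waiting arcs, which proves the first statement.

For the second, it is enough to show that each $(\{a,b\},i)\in X$ has an endpoint whose waiting arc from time $i-1$ to time $i$ is rising. We have just seen this for labels with a level arc. If both arcs are rising, assume $\Phi(a,i-1)\le\Phi(b,i-1)$. As $\Phi(b,i-1)<\Phi(a,i)$, the waiting arc at $a$ is rising.
\end{proof}

\subsection{Removable sets when all chains are short}

An arc of a label is \emph{critical from} a state $z$ if $z$ reaches its head, and every path from $z$ to that head uses the arc. The head must then be the earliest state of its vertex that $z$ reaches. So at most $n$ arcs are critical from $z$. Symmetrically, an arc is \emph{critical towards} $z$ if its tail reaches $z$, and only by paths that use the arc. There are at most $n$ such arcs. Both bounds remain true after any labels are deleted.

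\begin{lemma}\label{lem:sample}
Suppose that $N\ge 8nM$, and let $\ell=\min\{M,\tau\}$. In polynomial time we can find a removable set $S$ with
\[
\frac{N}{|S|}=O\left(1+\min\Big\{\frac{n^2\ell^2}{N},\; n+\frac{n^4M}{N^2}\Big\}+\sqrt{\frac{n^2\ell^3}{N}}\right).
\]
\end{lemma}
\begin{proof}
For each label, count the vertices $s$ such that one of its arcs is critical from $(s,0)$, and add the number of vertices $t$ such that one of its arcs is critical towards $(t,\tau)$. These counts sum to at most $2n^2$, so at most $N/4$ of them exceed $8n^2/N$. Discard those labels from $X$, and also discard the labels with a level arc. By Lemma~\ref{lem:level}, the remaining set $Y$ has size at least $N/2$. Every arc of a label of $Y$ is rising, so each journey has at most $\ell$ labels of $Y$.

Call a pair $\{e,f\}\subseteq Y$ a \emph{conflict} if it is not removable. Let $m_2$ be the number of conflicts.

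\emph{Obstructions of size two and three.} Fix $s\ne t$. For every $F\subseteq Y$ with $|F|\le2$, fix an $(s,t)$-journey $J_F$ that avoids $F$, if there is one. There is one whenever $|F|\le 1$. List all triples $\{e,f,g\}\subseteq Y$ with $e\in J_\emptyset$, $f\in J_{\{e\}}$ and $g\in J_{\{e,f\}}$. A subset of $Y$ that meets all $(s,t)$-journeys contains some $e\in J_\emptyset$ and some $f\in J_{\{e\}}$. Either $\{e,f\}$ is a conflict, or the subset contains a listed triple. Doing this for all $(s,t)$, we get $m_3$ listed triples, and
\[
m_2\le n^2\ell^2,\qquad m_3\le n^2\ell^3 .
\]
Every subset of $Y$ that contains no conflict and no listed triple is removable.

\emph{A second bound on $m_2$.} Fix $e\in Y$. Let $f\in Y$ be such that $\{e,f\}$ meets all $(s,t)$-journeys, for some $(s,t)$. Choose a path $P$ from $(s,0)$ to $(t,\tau)$ that avoids $f$. It uses an arc $z\to z'$ of $e$.

Suppose that this arc is not critical from $(s,0)$. Then some path $P'$ from $(s,0)$ to $z'$ avoids $e$. The part of $P$ after $z'$ avoids $e$ and $f$, so $P'$ uses an arc $w\to w'$ of $f$. The part of $P'$ before $w$ also avoids $e$ and $f$. Hence every path from $w$ to $z'$ that avoids $e$ uses $w\to w'$. In other words, this arc is critical towards $z'$ once $e$ is deleted. There are two choices for $z'$, so this case accounts for at most $2n$ labels $f$. By symmetry, at most $2n$ labels $f$ arise when $z\to z'$ is not critical towards $(t,\tau)$.

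In the remaining case there are at most $(8n^2/N)^2$ choices for $(s,t)$. For each of them, $f$ lies on $J_{\{e\}}$. Altogether,
\[
m_2\le|Y|\,\big(4n+64\,n^4M/N^2\big).
\]

\emph{Sampling.} Let $\theta=\lceil\max\{1,\,4m_2/|Y|,\,2\sqrt{m_3/|Y|}\}\rceil$. Select each label of $Y$ independently with probability $1/\theta$. Then drop one label from each conflict and each listed triple that was fully selected. The result is removable, and its expected size is at least
\[
\frac{|Y|}{\theta}-\frac{m_2}{\theta^2}-\frac{m_3}{\theta^3}\ \ge\ \frac{|Y|}{2\theta}\ \ge\ \frac{N}{4\theta}.
\]
The method of conditional expectations finds a set of this size deterministically.
\end{proof}

\begin{theorem}\label{thm:alg}
The removal profit has a $\rho$-approximation with
\[
\rho=O\big(\min\{\Delta,\ \sqrt{\tau},\ n^{1/5}\}\cdot n\log n\big).
\]
\end{theorem}
\begin{proof}
Return the largest of the following removable sets:
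\begin{enumerate}[label=(\alph*),nosep]
\item a single redundant label;
\item the labels of a chain of length $k$ (Lemma~\ref{lem:chain});
\item all labels outside the union of $n$ earliest-arrival trees, one from each vertex;
\item the set of Lemma~\ref{lem:sample}, if $N\ge 8nM$.
\end{enumerate}
Let $\rho$ be $N$ divided by the size of the output. By (a) and (b),
\begin{equation}\label{eq:rho}
\rho\le \frac{N}{\max\{1,k\}}\le\frac{2\Lambda N}{M}.
\end{equation}
Lemma~\ref{lem:level} now gives $\rho\le2\Delta n\Lambda$, which is the first bound.

For the other two, we may assume $\rho>16n\Lambda$. Then $N>8nM$ by~\eqref{eq:rho}. Also $N<2n^2$, since the set in (c) has at least $N-n^2$ labels. So Lemma~\ref{lem:sample} applies. If its first term is the largest, then $\rho=O(1)$. Two cases remain, and in both we use $N\ge\rho M/(2\Lambda)\ge\rho\ell/(2\Lambda)$.

Suppose that the second term is the largest. From $\rho=O(n^2\ell^2/N)$ we get $\rho^2=O(\Lambda n^2\ell)$, which gives the bound in terms of $\tau$. From $\rho=O(n+n^4M/N^2)$ we get either $\rho=O(n)$ or $\rho^3=O(\Lambda^2n^4/M)$. In the latter event, multiplying the two estimates gives $\rho^5=O(\Lambda^3n^6)$.

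Suppose that the third term is the largest. Then $\rho^3=O(\Lambda n^2\ell^2)$. Since $\ell\le 2\Lambda N/\rho<4\Lambda n^2/\rho$, we again get $\rho^5=O(\Lambda^3n^6)$. If $\tau\ge n^{2/5}$, this implies the bound in terms of $\tau$. If $\tau<n^{2/5}$, then $\rho^3=O(\Lambda n^{14/5})$, so $\rho=O(n)$.
\end{proof}

\section{From prescribed pairs to temporal connectivity}\label{sec:demands}

\begin{definition}[Demands]
Let $H$ be a temporal graph. Let $D$ be a set of ordered pairs of vertices, called \emph{demands}, each of which is joined by a journey in $H$. We write $r(H,D)$ for the largest number of labels whose deletion leaves a journey for every demand. A label is \emph{forced} if it lies on all journeys of some demand.
\end{definition}

We give two ways to turn $(H,D)$ into a temporally connected graph. The first uses few vertices and few times. The second uses few labels and keeps them distinct. A \emph{pendant} is a vertex incident to just one label. It is never an inner vertex of a journey.

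\begin{lemma}\label{lem:dense}
Let $H$ have $n_0$ vertices and lifetime $\tau_0\ge2$. In polynomial time we can construct a temporally connected $G(L)$ with $8n_0$ vertices, lifetime $\tau_0+2$, and $r(G,L)=r(H,D)$. Every edge of $G$ outside $H$ has one label.
\end{lemma}
\begin{proof}
First attach a pendant to each vertex at time $1$, and add both demands between the two. This does not change $r(H,D)$. Let $W$ be the resulting vertex set. Add the trivial demands $(v,v)$ for $v\in W$. Now each $v\in W$ is the second entry of at least two demands.

Increase all times of $H$ by one, and let $\omega=\tau_0+2\ge4$. For each $v\in W$ add three vertices $p_v,h_v,q_v$. Add the following edges, for $u,v\in W$:
\begin{itemize}[nosep]
\item at time $1$: $\{v,p_v\}$;
\item at time $2$: $\{p_v,h_v\}$, and $\{h_u,q_v\}$ if $(u,v)\in D$;
\item at time $3$: $\{p_u,h_v\}$ if $u\neq v$, and $\{h_u,q_v\}$ if $(u,v)\notin D$;
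\item at time $\omega$: $\{q_v,v\}$.
\end{itemize}
Finally, add $\{q_u,q_v\}$ at time $2$ whenever the edges above fail to give a journey between $q_u$ and $q_v$ in at least one direction.

\emph{Connectivity.} Using only new labels, we have the following journeys.
\begin{itemize}[nosep]
\item $h_u$ is adjacent to all $p_v$ and $q_v$. It reaches $v$ through $q_v$, and $h_v$ through $p_u$.
\item $q_v$ is adjacent to all $h_u$. It reaches $p_u$ through $h_x$, where $(x,v)\in D$ and $x\ne u$. It reaches each $q_u$ by time $3$, and then $u$.
\item $u$ and $p_u$ reach each other, all $h_v$, and all $p_v$ through $h_u$. If $(u,v)\notin D$, they also reach $q_v$ and $v$ through $h_u$.
\end{itemize}
The remaining pairs go from $\{u,p_u\}$ to $\{v,q_v\}$ with $(u,v)\in D$. They are served by any $(u,v)$-journey in $H$, which is empty if $u=v$. Conversely, let $(u,v)\in D$ with $u\ne v$. A $(u,v)$-journey that leaves $W$ must do so at time $1$ and return at time $\omega$. It would go from $p_u$ to $q_v$ at times $2$ and $3$, which is impossible. So a set of labels of $H$ is removable in $G(L)$ exactly when its deletion preserves all demands.

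\emph{All new labels are necessary.} The pair $(v,h_v)$ needs $\{v,p_v\}$, and the pair $(h_v,v)$ needs $\{q_v,v\}$. A journey from $p_u$ to $h_v$, from $h_u$ to $q_v$, or from $q_u$ to $q_v$ can use only the times $2$ and $3$. If it has two labels, its second edge has exactly one end of the form $h_x$. In the first case the middle vertex is $h_u$, so the journey cannot end at $h_v$. In the second case the middle vertex is not of the form $h_x$, so the journey cannot end at $q_v$. Thus $\{p_u,h_v\}$ and $\{h_u,q_v\}$ are necessary. In the third case the middle vertex is some $h_x$, so the journey existed before the last step of the construction. Hence each edge $\{q_u,q_v\}$ is necessary for the direction that was missing.
\end{proof}

\begin{lemma}\label{lem:sparse}
Let $H$ be SLSE with $n_0$ vertices. Let $D=\{(s_j,t_j):j\in[J]\}$, where $J\ge 1$ and the $2J$ vertices are distinct. By adding $O(n_0)$ vertices and labels, we can construct in polynomial time a temporally connected SLSE graph $G(L)$ with
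\[
r(H,D)\le r(G,L)\le r(H,D)+46 .
\]
\end{lemma}
\begin{proof}
Add vertices $a,b,y,z,s_0,t_0$, and vertices $p_j,p'_j,q_j,q'_j$ for $0\le j\le J$. Call $a,b,y,z$ and the six vertices of index $0$ \emph{special}. The edges receive distinct times in five consecutive phases. Any order not specified is arbitrary.
\begin{enumerate}
\item Join $y$ to every other vertex except $a$, $b$ and the $s_j,p_j$ with $j\ge1$. The edge $\{y,s_0\}$ comes last.
\item For each $j\ge0$, add $\{s_j,p_j\}$ and then $\{s_j,p'_j\}$.
\item Take the edges of $H$ in their order. Then join
\begin{align*}
a&\ \text{ to }\ p_0,\ q_1,p_1,\ q_2,p_2,\ \dots,\ q_J,p_J,\ q_0,\\
b&\ \text{ to }\ p'_0,\ q'_J,p'_J,\ \dots,\ q'_2,p'_2,\ q'_1,p'_1,\ q'_0,
\end{align*}
in these orders. End the phase with $\{p_0,b\}$ and $\{p'_0,a\}$.
\item For each $j\ge0$, add $\{q'_j,t_j\}$ and then $\{q_j,t_j\}$.
\item Join $z$ to every other vertex except $a$, $b$, $y$ and the $t_j,q_j$ with $j\ge1$. The edge $\{z,t_0\}$ comes first. End the phase with $\{s_1,y\}$.
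\end{enumerate}
No edge occurs twice, so the labelling is SLSE. The vertices $a$ and $b$ have edges only in Phase~3. We will also use the following fact, which is immediate from the orders above.
\begin{quote}
$(*)$ Within Phase~3, no journey enters or leaves $H$. For $j\ge1$, no journey within Phase~3 joins $b$ with $p_j$ or $q_j$, or $a$ with $p'_j$ or $q'_j$, in either direction.
\end{quote}

\emph{Connectivity.} A journey that is at $q_0$ or $q'_0$ after Phase~3 can continue to $t_0$ and $z$, then to every Phase~5 neighbour of $z$, and to $y$ through $s_1$. A journey that is at $q_i$ or $q'_i$ after Phase~3 can continue to $t_i$ and $q_i$. Also, $a$ reaches $b$ through $p_0$, and $b$ reaches $a$ through $p'_0$. It follows that $a$, $b$ and $s_0$ reach all vertices, starting after Phase~1. Through $s_0$, the vertex $y$ and its Phase~1 neighbours also reach all vertices.

Let $j\ge1$. Both $s_j$ and $p_j$ can be at $p_j$ or at $p'_j$ after Phase~2. So they reach $a$, $b$, $q_0$, all $q_i$ with $i>j$, and all $q'_i$ with $i<j$. The only pairs left go from $\{s_j,p_j\}$ to $\{t_j,q_j\}$. They are served by any $(s_j,t_j)$-journey in $H$.

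Conversely, an $(s_j,t_j)$-journey of $G(L)$ goes from $\{s_j,p_j,p'_j\}$ to $\{t_j,q_j,q'_j\}$ during Phase~3. The edge $\{a,q_j\}$ precedes $\{a,p_j\}$, and $\{b,q'_j\}$ precedes $\{b,p'_j\}$. By $(*)$, the journey must therefore go from $s_j$ to $t_j$ inside $H$. So every removable set preserves the demands in $H$, and every set of labels of $H$ that preserves the demands is removable.

\emph{Almost all new labels are necessary.} Let $j\ge1$. By $(*)$, the pairs $(s_j,a)$, $(s_j,b)$, $(a,t_j)$ and $(b,t_j)$ need the two-edge journeys through $p_j$, $p'_j$, $q_j$ and $q'_j$, respectively.

Let $v$ be a Phase~1 neighbour of $y$ that is not special, and delete $\{y,v\}$. If $v=q_j$, then $v$ no longer reaches $b$. If $v$ is $p'_j$, $q'_j$ or a vertex of $H$, then it no longer reaches $a$. For $p'_j$, this uses the order in Phase~2.

Let $v$ be a Phase~5 neighbour of $z$ that is not special, and delete $\{z,v\}$. If $v=p_j$, then $b$ no longer reaches $v$. If $v$ is $p'_j$, $q'_j$ or a vertex of $H$, then $a$ no longer reaches it. For $q'_j$, this uses the order in Phase~4. For $s_1$, note that $a$ cannot reach $y$ before the last edge.

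The other new edges are $\{s_1,y\}$ and at most $\binom{10}{2}=45$ edges between special vertices.
\end{proof}

\section{The removal profit is as hard to approximate as independent set}\label{sec:hard}

From now on, $\Gamma$ is a graph with $m$ vertices and independence number $\alpha$. We may assume that $m$ is sufficiently large and that $\Gamma$ has an edge. We use Zuckerman's derandomisation of a theorem of H\aa stad.

\begin{lemma}[\cite{hastad,zuckerman}]\label{lem:is}
For every fixed $0<\eta<1/2$, it is NP-hard to distinguish $\alpha\ge m^{1-\eta}$ from $\alpha\le m^{\eta}$.
\end{lemma}

\subsection{Sparse graphs with distinct labels}

A reduction with one gadget per edge of $\Gamma$ would lose a square root in the ratio. We avoid this loss by using a lexicographic power of $\Gamma$, whose edges can be handled in large groups.

\begin{definition}[Clash, block]
Two words of length $k$ over $V(\Gamma)$ \emph{clash} if, at the first position where they differ, their letters are adjacent in $\Gamma$. We identify the words with $[m^k]$ in lexicographic order. A \emph{block} is the interval of all words with a given prefix. Two blocks \emph{clash} if their prefixes have the form $\pi u$ and $\pi v$ with $\{u,v\}\in E(\Gamma)$.
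\end{definition}

Two words clash exactly when they lie in two clashing blocks. The number of clashing pairs of blocks is at most $\sum_{i<k}m^i\binom m2<m^{k+1}$.

\begin{lemma}\label{lem:lex}
The largest set of words of length $k$ without a clash has size $\alpha^k$.
\end{lemma}
\begin{proof}
In such a set, the letters that follow a given prefix form an independent set. This gives the upper bound. If $I$ is independent, then $I^k$ has no clash.
\end{proof}

\begin{theorem}\label{thm:slse}
For every fixed $0<\eps<1/2$, it is NP-hard to distinguish $r(G,L)\ge c(L)^{1-\eps}$ from $r(G,L)\le c(L)^{\eps}$, even for temporally connected SLSE graphs with $c(L)=O(n)$. Hence, for every $\eps>0$, it is NP-hard to approximate the removal profit of these graphs within $c(L)^{1-\eps}$, or within $n^{1-\eps}$.
\end{theorem}
\begin{proof}
Let $k=\lceil3/\eps\rceil$. We build $H$ from a path $v_0,v_1,\dots,v_{m^k}$ with edges $e_i=\{v_{i-1},v_i\}$. For every clashing pair of blocks, add new vertices $s,t$ and the demand $(s,t)$. For each of the two blocks $[i,i']$ of the pair, add new vertices $x,y$ and four edges: $\{s,x\}$, the \emph{entry edge} $\{x,v_{i-1}\}$ of round $i$, the \emph{exit edge} $\{v_{i'},y\}$ of round $i'$, and $\{y,t\}$.

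The edges receive distinct times. All edges $\{s,x\}$ come first, and all edges $\{y,t\}$ come last. Between them come the rounds $i=1,\dots,m^k$. Round $i$ consists of its entry edges, then $e_i$, then its exit edges.

Finally, for each edge $\{u,w\}$ outside the path, attach a new pendant $u^*$ to $u$ immediately before it, and a new pendant $w^*$ to $w$ immediately after it. Add the demand $(u^*,w^*)$. Its only journey consists of these three edges. So all labels outside the path are forced.

Consider the demand $(s,t)$ of the blocks $[i,i']$ and $[j,j']$, where $i'<j$. A journey that leaves the path cannot return to it, and a journey that enters by an entry edge can only move forwards. So an $(s,t)$-journey enters in round $i$ or $j$, follows the path, and leaves in round $i'$ or $j'$. It cannot enter in round $j$ and leave in round $i'$. Therefore the demand survives exactly when all path edges of at least one of the two blocks are kept. By Lemma~\ref{lem:lex}, $r(H,D)=\alpha^k$.

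All demands have distinct endpoints, so Lemma~\ref{lem:sparse} applies. It gives an SLSE graph with $c(L)=O(n)$, with $m^k\le c(L)=O(m^{k+1})$, and with $\alpha^k\le r(G,L)\le\alpha^k+46$. Use Lemma~\ref{lem:is} with $\eta=\eps/3$. If $\alpha\le m^\eta$, then $r(G,L)\le c(L)^\eps$. If $\alpha\ge m^{1-\eta}$, then $r(G,L)\ge c(L)^{1-\eps}$, because $(k+1)(1-\eps)\le k(1-2\eta)$.
\end{proof}

\subsection{Graphs of lifetime five}

\begin{theorem}\label{thm:five}
For every $\eps>0$, it is NP-hard to approximate the removal profit within $n^{1-\eps}$, even if $\tau=5$ and every edge has one label.
\end{theorem}
\begin{proof}
Number the vertices of $\Gamma$ in binary. For each vertex $v$, create an edge $\{a_v,b_v\}$ at time $2$. For each $v$ and each bit position $j$, create vertices $s_{j,v}$ and $t_{j,v}$. Whenever $x=v$, or $x$ differs from $v$ in bit $j$, add $\{s_{j,v},a_x\}$ at time $1$ and $\{b_x,t_{j,v}\}$ at time $3$. Force these two labels by the demands $(s_{j,v},a_x)$ and $(b_x,t_{j,v})$.

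For each edge $\{u,v\}$ of $\Gamma$, choose a bit $j$ in which $u$ and $v$ differ, and add the demand $(s_{j,v},t_{j,u})$. It has exactly two journeys, one through $\{a_u,b_u\}$ and one through $\{a_v,b_v\}$. So $r(H,D)=\alpha$, while $H$ has $O(m\log m)$ vertices. Apply Lemmas~\ref{lem:dense} and~\ref{lem:is}.
\end{proof}

\section{Equal labels make the problem strictly harder}\label{sec:super}

The results so far might suggest that a ratio of about $n$ is always achievable. We now show that it is not. The reduction uses many more than $n$ journeys, called lines, which share vertices but no labels. Three kinds of demands restrict the deletions along one line, among nearby lines, and among distant lines. The difficulty is to impose these demands with few extra vertices.

Fix integers $\kappa\ge1$ and $\lambda\ge0$. Constants in $O(\cdot)$ may depend on them. Put
\[
\delta=m^\kappa,\qquad T=\delta^2,\qquad R=m^\lambda,\qquad d=8\kappa+4,
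\]
and choose a prime $p$ with $2m<p<4m$.

\subsection{A template with many unique journeys}

The \emph{template} has the $6\delta^7$ vertices $[2\delta^3]\times[3\delta^4]$. For $z\in[\delta]$, let $\sigma_z=(z,\,2\delta^2-z^2)$. There is one \emph{line} for each $u\in[\delta^3]\times[\delta^4]$ and each $z\in[\delta]$, so there are $\delta^8$ lines. In each \emph{round} $i\in[T]$, this line has a label on the edge between its \emph{tail} $u+(i-1)\sigma_z$ and its \emph{head} $u+i\sigma_z$. All labels of a round have the same time, and the rounds occur in order. Each label belongs to exactly one line. Labels can of course be crossed in both directions.

Let $\Sigma=\{0\}\cup\{\pm\sigma_z:z\in[\delta]\}$. For a vertex $a$, let $N[a]$ be the set of template vertices in $a+\Sigma$. Note that $|N[a]|\le3\delta$.

\begin{lemma}\label{lem:template}
\begin{enumerate}[label=(\alph*)]
\item Let $i\le i'$. The only journey within rounds $i,\dots,i'$ from the round-$i$ tail of a line to its round-$i'$ head is the one along the line.
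\item If $a\ne a'$, then $|N[a]\cap N[a']|\le8$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) In each round a journey moves by an element of $\Sigma$. Let $\sigma_z$ be the step of the line. The linear form $(x,y)\mapsto 2zx+y$ takes the positive value $2\delta^2+z^2-(z-z')^2$ at $\sigma_{z'}$. So $\sigma_z$ is its unique maximiser on $\Sigma$, and every move must equal $\sigma_z$.

(b) We count the ways to write $a-a'\neq0$ as $\sigma-\sigma'$ with $\sigma,\sigma'\in\Sigma$. A nonzero difference $\sigma_z-\sigma_{z'}$ determines $(z,z')$. A sum $\sigma_z+\sigma_{z'}$ determines $\{z,z'\}$. So the four choices of signs give at most $1+1+2+2$ solutions. At most two more have $\sigma=0$ or $\sigma'=0$.
\end{proof}

Consider two distinct labels of one round, with tails $a,a'$ and heads $b,b'$ respectively. Call them \emph{separable} if $a=a'$, or $b=b'$, or both $b'\notin N[a]$ and $b\notin N[a']$.

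\begin{lemma}\label{lem:ramsey}
Let $S$ be a set of labels of one round. If every pairwise separable subset of $S$ has size at most $\beta$, then $|S|\le72\beta^3$.
\end{lemma}
\begin{proof}
Assume $S\neq\emptyset$. At most $\beta$ labels of $S$ share a tail, and at most $\beta$ share a head. So $S$ contains $K\ge|S|/(2\beta)$ labels with distinct tails and distinct heads. Let $E$ be the number of ordered pairs $(e,f)$ of these labels such that the head of $f$ lies in $N[a]$, where $a$ is the tail of $e$. This includes the $K$ pairs with $e=f$. We use the counting argument of~\cite{kst}. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:template}(b),
\[
E^2/K\le E+8K^2\le9K^2 .
\]
At most $E-K$ unordered pairs of the $K$ labels are not separable. By Tur\'an's theorem, there is a pairwise separable subset of size at least $K^2/(2E)\ge\sqrt K/6$. Hence $K\le36\beta^2$.
\end{proof}

\begin{lemma}\label{lem:family}
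In polynomial time we can construct a family $\mathcal U$ of $O(\delta^9\log m)$ sets of template vertices with the following property. For any two separable labels of a round, there are disjoint $U,U'\in\mathcal U$ such that the labels of that round between $U$ and $U'$ are exactly these two.
\end{lemma}
\begin{proof}
Include all sets of at most two vertices that lie in a common $N[a]$. There are $O(\delta^9)$ of them, and they handle the cases $a=a'$ and $b=b'$.

For the third case, choose a prime $q$ with $108\delta<q<216\delta$. Identify the template vertices with distinct polynomials of degree at most $6$ over $\F_q$. For $\pi=(y,\xi,\xi')\in\F_q^3$, let
\[
B_\pi=\{v:v(y)=\xi\},\qquad A_\pi=\{v:v(y)=\xi',\ N[v]\cap B_\pi=\emptyset\}.
\]
Call $\pi$ \emph{good} for $(a,b,a',b')$ if $B_\pi\cap N[a]=\{b\}$ and $A_\pi\cap N[b']=\{a'\}$. In that case put $U=\{a\}\cup A_\pi$ and $U'=\{b'\}\cup B_\pi$. Since $b'\notin N[a]$, the only pairs $(v,v')\in U\times U'$ with $v'\in N[v]$ are $(a,b)$ and $(a',b')$. So $U$ and $U'$ are as required.

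For all but at most $6\cdot9\delta<q/2$ values of $y$, the value $b(y)$ differs from that of every other vertex in $N[a]\cup N[a']$, and $a'(y)$ differs from that of every other vertex in $N[b']$. For each such $y$, the triple $(y,b(y),a'(y))$ is good; here we use $b\notin N[a']$. So at least a $1/(2q^2)$ fraction of all triples is good for any given quadruple.

Repeatedly choose the triple that is good for the most remaining quadruples. After $O(q^2\log m)$ choices, every quadruple has a good triple. For each chosen $\pi$ and each vertex $v$, put $\{v\}\cup A_\pi$ and $\{v\}\cup B_\pi$ into $\mathcal U$.
\end{proof}

\subsection{Clusters, addresses and buckets}

Take one copy of the template, called a \emph{cluster}, for each
\[
(c_0,c_1,c_2)\in\{0,\dots,m-1\}^d\times[R]\times[R].
\]
There are $C=m^4\delta^8R^2$ clusters. Together they have $m^g$ lines, where $g=16\kappa+2\lambda+4$.

The vectors of $\{0,\dots,m-1\}^d$ have at most $dm^2$ different Euclidean norms, and $m^d/(dm^2)\ge\delta^8$. So we can give the lines of the template distinct vectors of equal norm. Let $\ell$ be the line with vector $v$ in the cluster $(c_0,c_1,c_2)$. Its two \emph{addresses}, which lie in $\F_p^d\times[R]$, are
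\[
\inn(\ell)=(c_0-v,\,c_1),\qquad \out(\ell)=(c_0+v,\,c_2).
\]
Within one cluster, either address determines the line.

\begin{lemma}\label{lem:address}
If $\ell_1$ and $\ell_2$ lie in the same cluster, $\inn(\ell_1)=\inn(\ell)$ and $\out(\ell_2)=\out(\ell)$, then $\ell_1=\ell_2=\ell$.
\end{lemma}
\begin{proof}
Let $v_1,v_2,v$ be the vectors of the three lines. Subtracting the first components of the two equations gives $v_1+v_2=2v$ modulo $p$. Since $p>2m$, this also holds over the integers. The three vectors have equal norm, so they coincide. The two addresses then determine the cluster.
\end{proof}

We cannot afford a demand for every pair of lines, so we will compare only lines that share a hash value. Identify $\F_p^d$ with the polynomials of degree less than $d$, and write $P^{(i)}$ for the $i$th derivative of $P$. For $y\in\F_p$, let
\begin{align*}
\varphi_y(P)&=\big(P^{(0)}(y),\dots,P^{(\kappa-1)}(y)\big),\\
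\psi_y(P)&=\big(P^{(\kappa)}(y),\dots,P^{(2\kappa-1)}(y)\big).
\end{align*}
Both maps are linear and onto $\F_p^\kappa$, since $p>d$. There are $p^{2\kappa+1}$ \emph{buckets}, indexed by $\F_p\times\F_p^\kappa\times\F_p^\kappa$. The line $\ell$ above belongs to the $p$ buckets
\[
\big(y,\ \varphi_y(c_0-v),\ \psi_y(c_0+v)\big),\qquad y\in\F_p .
\]
The next lemma is a weak form of the expansion theorem of Kalev and Ta-Shma~\cite{kt}. The proof follows their method, which builds on~\cite{kopparty}.

\begin{lemma}\label{lem:hash}
Any $K\le p^{2\kappa+1}$ lines of one cluster occupy at least $K/p$ buckets.
\end{lemma}
\begin{proof}
Let $j=2\kappa$, and let $\mathcal P$ be the set of vectors of these lines, viewed as polynomials. By linearity, the number of occupied buckets is the size of
\[
Z=\{(y,P^{(0)}(y),\dots,P^{(j-1)}(y)):P\in\mathcal P,\ y\in\F_p\}.
\]
We may assume $|Z|<p^j$. There are at least $(p/d^2)^{j+1}\ge p^j$ monomials in $X,Y_0,\dots,Y_{j-1}$ with all exponents less than $p/d^2$. So some nonzero linear combination $Q_0$ of them vanishes on $Z$. Let $Q_{i+1}$ be the partial derivative of $Q_i$ with respect to the variable $Y_a$ of largest index that occurs in $Q_i$. All exponents are less than $p$, so these polynomials are nonzero. After fewer than $p$ steps we reach a polynomial in $X$ alone, and we stop.

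For $P\in\mathcal P$, write $Q_i[P]=Q_i(X,P^{(0)},\dots,P^{(j-1)})$. Its degree is less than $(1+j(d-1))p/d^2\le p$. Thus $Q_0[P]=0$, while the last $Q_i[P]$ is nonzero. Choose $i$ and $y\in\F_p$ with $Q_i[P]=0$ and $Q_{i+1}[P](y)\ne0$. Let $Y_a$ be the variable used in that step. Differentiating the identity $Q_i[P]=0$ a total of $b\ge1$ times expresses $Q_{i+1}[P]\cdot P^{(a+b)}$ as a polynomial in $X,P^{(0)},\dots,P^{(a+b-1)}$ that depends only on $Q_i$ and $b$.

Hence $i$ and the point $(y,P^{(0)}(y),\dots,P^{(j-1)}(y))\in Z$ determine all derivatives of $P$ at $y$. As $d<p$, they determine $P$. So $K\le p|Z|$.
\end{proof}

\subsection{The reduction}

The graph $H$ contains all clusters, with round $i$ at time $3i+1$. It has the following further vertices.
\begin{itemize}
\item An \emph{entry port} of round $i$ is joined at time $3i$ to some cluster vertices, at most one in each cluster. It has a pendant at time $2$.
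\item An \emph{exit port} of round $i$ is joined at time $3i+2$ to some cluster vertices, at most one in each cluster. It has a pendant at time $3T+3$.
\item A \emph{source} is joined to some entry ports at time $1$. A \emph{sink} is joined to some exit ports at time $3T+4$.
\end{itemize}
We specify these vertices below. We create only the sources and sinks that occur in a demand of type (A), (B) or (C), and only the ports adjacent to them.

A journey that leaves a cluster never enters a cluster again, since all edges between a given port and the clusters have the same time. In particular, a journey from a source to a sink visits exactly one cluster.

We force all labels outside the clusters. Write $\pi^*$ for the pendant of a port $\pi$. For an entry port $\pi$, add the demands $(s,\pi^*)$ and $(\pi,v)$ for each adjacent source $s$ and each adjacent cluster vertex $v$. For an exit port $\pi$, add $(v,\pi)$ and $(\pi^*,t)$ for each adjacent cluster vertex $v$ and each adjacent sink $t$. Each demand involving a pendant has a unique journey, of two labels. Each of the others forces $\{\pi,v\}$, because $v$ is the only neighbour of $\pi$ in its cluster. None of these demands needs a cluster label.

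\medskip\noindent\textbf{Demands inside a cluster.} Arrange the clusters in a $\sqrt C\times\sqrt C$ array. For each row, template vertex $a$ and round $i$, there is an entry port of round $i$ joined to all copies of $a$ in that row. For each row and each set $F$ of pairs $(a,i)$, there is a source joined to the corresponding ports. Exit ports and sinks are defined in the same way, with columns in place of rows.

A row and a column share exactly one cluster. So, for any cluster and any two sets $F,F'$, one demand expresses the following condition: for some $(a,i)\in F$ and $(b,i')\in F'$ with $i\le i'$, one can get from $a$ to $b$ in that cluster within rounds $i,\dots,i'$.

Identify the rounds with the words of length $2\kappa$ over $V(\Gamma)$, in lexicographic order. Identify the $m^g$ lines with the words of length $g$ in any way. We add two types of demands.
\begin{enumerate}[label=(\Alph*)]
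\item Take a line and two clashing blocks of rounds. Let $F$ consist of its tails in the first rounds of the two blocks, and let $F'$ consist of its heads in their last rounds. By Lemma~\ref{lem:template}(a), the demand survives exactly when the line keeps all its labels in at least one of the two blocks.
\item Take two separable labels of the same round and cluster whose lines clash. Let $i$ be the round, and let $F=U\times\{i\}$ and $F'=U'\times\{i\}$, with $U,U'$ from Lemma~\ref{lem:family}. The demand survives exactly when at least one of the two labels is kept.
\end{enumerate}

\noindent\textbf{Demands between clusters.} Number the clusters in binary. For each bit position $j$, each $b\in\{0,1\}$ and each address $x$, there is an entry port $(j,b,x)$ of round $1$. It is joined to the first vertex of every line $\ell$ with $\inn(\ell)=x$ whose cluster has $j$th bit $b$. Likewise, there is an exit port $(j,b,x)$ of round $T$, defined using $\out$ and last vertices.
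\begin{enumerate}[label=(\Alph*),start=3]
\item Take two clashing lines $\ell_0,\ell_1$ that lie in different clusters and share a bucket. Choose $j$ and the order of the two lines so that the cluster of $\ell_b$ has $j$th bit $b$. The source $(j,\inn(\ell_0),\inn(\ell_1))$ is joined to the two entry ports $(j,b,\inn(\ell_b))$. The sink $(j,\out(\ell_0),\out(\ell_1))$ is joined to the two exit ports $(j,b,\out(\ell_b))$. Add the demand from this source to this sink.
\end{enumerate}
Sources and sinks with the same name are identified. A journey for a demand of type (C) visits one cluster, whose $j$th bit is $b$, say. By Lemma~\ref{lem:address}, it enters at the first vertex of $\ell_b$ and leaves at the last vertex of $\ell_b$. By Lemma~\ref{lem:template}(a), it follows $\ell_b$. So the demand survives exactly when $\ell_0$ or $\ell_1$ keeps all its labels.

This completes the construction of $(H,D)$, which takes polynomial time.

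\begin{lemma}\label{lem:size}
$H$ has $O(m^{10}\delta^{15}R^2)$ vertices.
\end{lemma}
\begin{proof}
The clusters have $6\delta^7C=O(m^4\delta^{15}R^2)$ vertices. Type (A) uses $O(\delta^8\cdot mT)$ different sets $F,F'$, and type (B) uses $O(T\delta^9\log m)$. There are $6\delta^7T$ ports for each row or column. So types (A) and (B) need $O(\sqrt C\,m\delta^{11})=O(m^3\delta^{15}R)$ vertices.

There are $p^dR=O(m^4\delta^8R)$ addresses and $O(\log m)$ bit positions, so type (C) needs $O(m^5\delta^8R)$ ports. The two addresses in the name of a source have first components that agree under $\varphi_y$, for some $y$. Hence the number of these sources is
\[
O\big(\log m\cdot p\cdot(p^dR)^2/p^\kappa\big)=O(m^{10}\delta^{15}R^2).
\]
The same bound holds for the sinks, using $\psi_y$.
\end{proof}

\begin{lemma}\label{lem:gap}
We have $r(H,D)\ge\alpha^{g+2\kappa}$. If $72\alpha^{3g}\le m$, then $r(H,D)=O(m^3\delta^2)$.
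\end{lemma}
\begin{proof}
Let $I$ be a maximum independent set of $\Gamma$. Delete the labels whose line lies in $I^g$ and whose round lies in $I^{2\kappa}$. No two of these lines clash, and no two of these rounds clash. So all demands survive.

For the upper bound, let $\beta=\alpha^g$, and let $S$ be a set of labels whose deletion preserves all demands. It consists of cluster labels. Call a line \emph{hit} if it has a label in $S$. We use Lemma~\ref{lem:lex} once for each type of demand.

By (A), each line has at most $\alpha^{2\kappa}\le\beta$ labels in $S$.

By (B), a pairwise separable set of labels of $S$ in one round of one cluster has size at most $\beta$. By Lemma~\ref{lem:ramsey}, each cluster therefore has at most $72\beta^3T\le m\delta^2\le p^{2\kappa+1}$ hit lines. So Lemma~\ref{lem:hash} applies: a cluster with $K$ hit lines has hit lines in at least $K/p$ buckets.

By (C), each bucket contains hit lines from at most $\beta$ clusters. Indeed, if we choose one such line from each cluster, then no two of the chosen lines clash.

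Counting the pairs of a cluster and a bucket that share a hit line, we find at most $p\cdot\beta p^{2\kappa+1}$ hit lines in total. Hence $|S|\le\beta^2p^{2\kappa+2}=O(m^3\delta^2)$.
\end{proof}

\begin{theorem}\label{thm:super}
Let $0<\gamma\le2/15$ and $\eps>0$. It is NP-hard to approximate the removal profit within $n^{1+\gamma/2-\eps}$ on temporally connected graphs of lifetime at most $n^\gamma$. In particular, it is NP-hard to approximate it within $n^{16/15-\eps}$ in general.
\end{theorem}
\begin{proof}
For a large constant $\kappa$, let
\[
\nu=\lceil(2\kappa+2)/\gamma\rceil\ge15\kappa+15,\qquad \lambda=\lfloor(\nu-15\kappa-11)/2\rfloor .
\]
By Lemma~\ref{lem:size}, $H$ has $O(m^{\nu-1})$ vertices. Add isolated vertices until it has $m^\nu$, and apply Lemma~\ref{lem:dense}. We get a temporally connected graph with $n=8m^\nu$ and $r(G,L)=r(H,D)$. Its lifetime is at most $3T+6\le m^{2\kappa+2}\le n^\gamma$.

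Use Lemma~\ref{lem:is} with $\eta=1/(6g+12\kappa)$. If $\alpha\ge m^{1-\eta}$, then Lemma~\ref{lem:gap} gives
\[
r(G,L)\ge m^{g+2\kappa-1}=m^3\delta^{18}R^2 .
\]
If $\alpha\le m^\eta$, then $72\alpha^{3g}\le72\sqrt m\le m$, so $r(G,L)=O(m^3\delta^2)$. The ratio between the two cases is
\[
\Omega(\delta^{16}R^2)=\Omega(m^{16\kappa+2\lambda})=\Omega(m^{\nu+\kappa-12}).
\]
Since $(\nu+\kappa-12)/\nu$ tends to $1+\gamma/2$ as $\kappa$ grows, the theorem follows.
\end{proof}

\section{Conclusions and further research}

Unless $P=NP$, the removal profit has no constant factor approximation, which answers the question of~\cite{agms}. We determined the optimal exponent of the approximation ratio in terms of the cost. In terms of $n$, we determined it for proper labellings and for lifetimes from $5$ up to $n^{2/15}$. We did not determine it for arbitrary labellings of unrestricted lifetime.

\begin{openprob*}
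What is the infimum of the exponents $a$ for which the removal profit has an $O(n^a)$-approximation? If $P\neq NP$, then by Theorems~\ref{thm:alg} and~\ref{thm:super} it lies in $[16/15,\,6/5]$.
\end{openprob*}

The answer would be $6/5$ if Theorem~\ref{thm:super} could be extended to $\gamma=2/5$. Our reductions add many necessary labels, so they give no comparable bound for minimising the number of labels that are kept. It would also be interesting to find the best ratio for planar graphs, and for lifetimes $2$, $3$ and $4$.

\begin{thebibliography}{99}

\bibitem{agms} E.~C. Akrida, L.~G\k{a}sieniec, G.~B. Mertzios and P.~G. Spirakis. The complexity of optimal design of temporally connected graphs. \emph{Theory Comput. Syst.} 61(3):907--944, 2017.

\bibitem{ams} N.~Alon, A.~Moitra and B.~Sudakov. Nearly complete graphs decomposable into large induced matchings and their applications. \emph{J. Eur. Math. Soc.} 15:1575--1596, 2013.

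\bibitem{af} K.~Axiotis and D.~Fotakis. On the size and the approximability of minimum temporally connected subgraphs. In \emph{ICALP}, 2016. arXiv:1602.06411.

\bibitem{bal} J.~Baligacs. Temporal cliques admit linear spanners. arXiv:2606.05156, 2026.

\bibitem{behrend} F.~A. Behrend. On sets of integers which contain no three terms in arithmetical progression. \emph{Proc. Natl. Acad. Sci. USA} 32:331--332, 1946.

\bibitem{cdmz} A.~Casteigts, M.~D\"oring, H.~Molter and M.~Zehavi. Minimum temporal spanners in happy graphs. arXiv:2604.24227, 2026.

\bibitem{cps} A.~Casteigts, J.~G. Peters and J.~Schoeters. Temporal cliques admit sparse spanners. \emph{J. Comput. Syst. Sci.} 121:1--17, 2021.

\bibitem{ce} D.~Coppersmith and M.~Elkin. Sparse sourcewise and pairwise distance preservers. \emph{SIAM J. Discrete Math.} 20(2):463--501, 2006.

\bibitem{hastad} J.~H\aa stad. Clique is hard to approximate within $n^{1-\eps}$. \emph{Acta Math.} 182:105--142, 1999.

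\bibitem{hesse} W.~Hesse. Directed graphs requiring large numbers of shortcuts. In \emph{SODA}, 2003.

\bibitem{kt} I.~Kalev and A.~Ta-Shma. Unbalanced expanders from multiplicity codes. In \emph{APPROX/RANDOM}, 2022. ECCC TR22-073.

\bibitem{ks} W.~H. Kautz and R.~C. Singleton. Nonrandom binary superimposed codes. \emph{IEEE Trans. Inf. Theory} 10(4):363--377, 1964.

\bibitem{kkk} D.~Kempe, J.~Kleinberg and A.~Kumar. Connectivity and inference problems for temporal networks. \emph{J. Comput. Syst. Sci.} 64(4):820--842, 2002.

\bibitem{kopparty} S.~Kopparty. List-decoding multiplicity codes. \emph{Theory Comput.} 11:149--182, 2015.

\bibitem{kst} T.~K\H{o}v\'ari, V.~T. S\'os and P.~Tur\'an. On a problem of K.~Zarankiewicz. \emph{Colloq. Math.} 3:50--57, 1954.

\bibitem{rs} I.~Z. Ruzsa and E.~Szemer\'edi. Triple systems with no six points carrying three triangles. In \emph{Combinatorics (Keszthely, 1976)}, vol.~II, 939--945, 1978.

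\bibitem{west} D.~B. West. Gossiping without duplicate transmissions. \emph{SIAM J. Algebraic Discrete Methods} 3:418--419, 1982.

\bibitem{zuckerman} D.~Zuckerman. Linear degree extractors and the inapproximability of Max Clique and Chromatic Number. \emph{Theory Comput.} 3:103--128, 2007.

\end{thebibliography}

\end{document}
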